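\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\title{A short proof that linear minimum degree forces\\ complete graph immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong immersion of $K_t$ in a graph consists of $t$ vertices and edge-disjoint paths, one joining each pair of them, such that no path has one of the $t$ vertices in its interior. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide showed that minimum degree $200t$ forces such an immersion in a simple graph. A short proof of their theorem is given here. It works with simple graphs throughout, needs no reduction to the Eulerian case, and quotes only Tutte's theorem on perfect matchings. It also lowers the required degree to $7t$.
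\end{abstract}

\section{Overview}

Every graph considered here is finite and simple. An \DEF{immersion} of $K_t$ in a graph $G$ is a set of $t$ \DEF{branch vertices} together with pairwise edge-disjoint paths of $G$, one between each two branch vertices. We call it \DEF{strong} if no branch vertex is an internal vertex of any of the paths. To \DEF{split off} a path with distinct nonadjacent ends is to delete its edges and join its ends by a new edge. This operation keeps the graph simple and preserves the degrees of the two ends.

Much of the interest in clique immersions comes from an analogue of Hadwiger's conjecture, due to Lescure and Meyniel \cite{LM} and to Abu-Khzam and Langston \cite{AL}.

\begin{conjecture}
Every graph of chromatic number $t$ has an immersion of $K_t$.
\end{conjecture}

A graph of chromatic number $t$ has a subgraph of minimum degree at least $t-1$, so one is led to ask what minimum degree guarantees an immersion of $K_t$. The answer is $t-1$ for $t\le 7$ \cite{DKMO,LM}. The first linear bound for all $t$ is the main theorem of DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS}: minimum degree $200t$ forces a strong immersion of $K_t$. Dvo\v{r}\'ak and Yepremyan \cite{DY} reduced this to $11t+7$. Gauthier, Le and Wollan \cite{GLW} refined their argument to obtain $7t+7$ for immersions that need not be strong. We give a short proof of a statement which contains these three bounds.

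\begin{theorem}
\label{main}
For each positive integer $t$, a graph whose minimum degree is at least $7t$ has a strong immersion of $K_t$.
\end{theorem}

The general plan is that of DeVos et al.\ \cite{DDFMMS}: remove a vertex by splitting off its edges in pairs, and when this is impossible, use matching theory to enlarge a set $A$ of vertices with many common neighbours. From Dvo\v{r}\'ak and Yepremyan \cite{DY} we take the idea of never shrinking $A$, and of finding the immersion in the original graph once $A$ has $t$ vertices.

The main difference lies in the treatment of parity. The proofs in \cite{DDFMMS,DY,GLW} first pass to an Eulerian graph, using theorems on disjoint spanning trees or on spanning trees of bounded degree. They then create parallel edges, which are controlled by further invariants, by cloning vertices, and by a separate case for hypomatchable graphs in the Edmonds--Gallai theorem. We need none of these steps. Instead, we keep the vertices awaiting removal connected, so that a leftover edge can be split off as part of a path of length three. Only the last of these vertices can cost anything, and the induction absorbs that cost by allowing one vertex to be one edge short.

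The end of the proof is also lighter. By counting the first edges of the paths that have been split off, we can finish with a greedy argument. This replaces the logarithmic density lemma and the family of disjoint matchings in \cite{DDFMMS}, the list edge-colouring theorem used in \cite{DY}, and the case analysis in \cite{GLW}.

Section~\ref{sect:prelim} collects three elementary lemmas, and Section~\ref{sect:proof} proves Theorem~\ref{main}. Apart from Tutte's theorem, everything that we use is proved below.

\section{Preliminary results}
\label{sect:prelim}

We begin with two known ways of finding a clique immersion. The first appears in \cite{DDFMMS}, and the second is a special case of a lemma of Fox and Wei \cite[Lemma 2.1]{FW}.

\begin{lemma}
\label{bip}
The graph $K_{t,t}$ has a strong immersion of $K_t$.
\end{lemma}

\begin{proof}
Let the two sides be $\{u_i : i\in\mathbb{Z}_t\}$ and $\{w_i : i\in\mathbb{Z}_t\}$, and join $u_i$ to $u_j$ by the path $u_iw_{i+j}u_j$. The edge $u_iw_k$ can occur only in the path between $u_i$ and $u_{k-i}$.
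\end{proof}

\begin{lemma}
\label{greedy}
Let $A$ and $B$ be disjoint vertex sets in a graph $G$, with $|A|=t$ and $|B|\ge 2t$. If each vertex of $A$ has at least $|B|$ neighbours in $A\cup B$, then $G$ has a strong immersion of $K_t$.
\end{lemma}

\begin{proof}
Each vertex of $A$ is nonadjacent to at most $t-1$ other vertices of $A\cup B$. Join the adjacent pairs in $A$ by their edges, and join the nonadjacent pairs $u,v$, one at a time, by paths $uwv$ with $w\in B$. Call $w\in B$ \DEF{blocked} at $u$ if $uw$ is a nonedge or has already been used. Each used edge from $u$ to $B$ serves a different non-neighbour of $u$ in $A$, so at most $t-1$ vertices in all are blocked at $u$. The same holds for $v$, and hence some $w\in B$ is blocked at neither.
\end{proof}

Let $A\subseteq V(G)$. A graph $H$ with $V(H)\subseteq V(G)$ is an \DEF{$A$-reduction} of $G$ if there are pairwise edge-disjoint paths $P_{uv}$ in $G$, one for each $uv\in E(H)$, such that $P_{uv}$ has ends $u,v$ and all its internal vertices lie in $A$. This property survives enlarging $A$ and deleting vertices of $H$. It also survives splitting off a path of $H$ whose internal vertices lie in $A$: concatenate the corresponding paths of $G$, and shorten the resulting walk to a path.

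\begin{lemma}
\label{lift}
Let $H$ be an $A$-reduction of $G$.
\begin{enumerate}
\item[\rm (a)] If $H-A$ has a strong immersion of $K_t$, then so does $G$.
\item[\rm (b)] If $y$ is adjacent in $H$ to every vertex of a set $B$, then in $G$ the vertex $y$ has at least $|B|$ neighbours in $A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace each edge $uv$ of the immersion by $P_{uv}$, and shorten the walks to paths. All new internal vertices lie in $A$, so none is a branch vertex. For (b), the paths $P_{yw}$ with $w\in B$ leave $y$ along different edges of $G$. Their second vertices are therefore distinct, and they lie in $A\cup B$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sect:proof}

We try to remove a set $A$ of vertices while preserving the degrees outside $A$. The vertices of $A$ that are still present form a connected set $L$, which is completely joined to a large set $B$. Take a vertex of $L$ whose removal does not disconnect $L$. If its neighbours outside $A$ (less one, when their number is odd) can be paired up by nonedges, we remove it. Otherwise some of these neighbours are adjacent to most of $B$, and we add them to $A$. Eventually either $L$ is empty and induction applies, or $A$ has $t$ vertices and Lemma~\ref{greedy} applies.

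The vertices to be added are supplied by Tutte's theorem \cite{Tu}.

\begin{theorem}[Tutte]
\label{tutte}
If a graph $J$ has no perfect matching, then for some $X\subseteq V(J)$ the graph $J-X$ has more than $|X|$ components of odd order.
\end{theorem}

We use it through the next lemma, a variant of \cite[Lemma 8]{DY} whose idea goes back to \cite{DDFMMS}.

\begin{lemma}
\label{match}
Let $F$ be a graph of even order at least $4t$ with no strong immersion of $K_t$. If its complement $\overline F$ has no perfect matching, then there are disjoint sets $Y,C\subseteq V(F)$, completely joined to each other in $F$, such that $0<|Y|<t$ and $|V(F)\setminus C|<2|Y|$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{tutte} to $\overline F$ to obtain $X$. As $F$ has even order, $\overline F-X$ has at least $|X|+2$ components. Different components are completely joined in $F$, and $F$ has no $K_t$ subgraph, so there are fewer than $t$ of them. Thus $|X|<t$, and $\overline F-X$ has more than $3t$ vertices.

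By Lemma~\ref{bip}, $F$ has no $K_{t,t}$ subgraph. If every component had fewer than $t$ vertices, some union of components would have between $t$ and $2t$ vertices, and together with the other components it would give a $K_{t,t}$. So some component has a vertex set $C$ of size at least $t$. Let $Y$ consist of the vertices of all the other components. Then $|Y|<t$, again because there is no $K_{t,t}$. Finally, $|Y|\ge |X|+1$, and so $|V(F)\setminus C|=|X|+|Y|<2|Y|$.
\end{proof}

For the sake of the induction, we prove slightly more than Theorem~\ref{main}.

\begin{lemma}
\label{key}
Let $G$ be a graph in which one vertex $r$ has degree at least $7t-1$ and all other vertices have degree at least $7t$. Then $G$ has a strong immersion of $K_t$.
\end{lemma}

\begin{proof}
We may assume that $t\ge2$. Let $G$ be a counterexample with as few vertices as possible. Consider triples $(H,A,B)$, where $A$ and $B$ are disjoint subsets of $V(G)$ and $H$ is an $A$-reduction of $G$. Write $L=A\cap V(H)$, and call the triple \DEF{good} if it has the following properties:
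\begin{enumerate}
\item[\rm (i)] Each vertex of $V(G)\setminus A$ belongs to $H$ and has degree at least $7t$ in $H$.
\item[\rm (ii)] $H[L]$ is nonempty and connected, and $L$ is completely joined to $B$ in $H$.
\item[\rm (iii)] In $G$, each vertex of $A$ has at least $|B|$ neighbours in $A\cup B$.
\item[\rm (iv)] $|A|<t$ and $|B|\ge 7t-3|A|+|L|$.
\end{enumerate}
Note that (iii) remains true when vertices are deleted from $B$. The triple $(G,\{r\},N_G(r))$ is good. Choose a good triple $(H,A,B)$ with $|A|$ maximum and, subject to this, with $|L|$ minimum.

By (iv) we have $|B|>4t$, and by Lemma~\ref{lift}(a) the graph $H-A$ has no strong immersion of $K_t$. In particular, there are two vertices $x,x'\in B$ that are nonadjacent in $H$. Let $a$ be a leaf of a spanning tree of $H[L]$, or the only vertex of $L$ if $|L|=1$. Let $S$ be whichever of the two sets
\[
N_H(a)\setminus A \qquad\text{and}\qquad N_H(a)\setminus (A\cup\{x\})
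\]
has even size. Then $B\setminus\{x\}\subseteq S$, so $|S|\ge 4t$.

\bigskip

\noindent{(1)} The complement of $H[S]$ has a perfect matching.

\smallskip

Suppose not, and apply Lemma~\ref{match} to $H[S]$ to obtain $Y$ and $C$. Choose $Y'\subseteq Y$ of size $\min\{|Y|,\,t-|A|\}$, and put $A'=A\cup Y'$ and $B'=B\cap C$. These two sets are disjoint. Since $B\setminus B'\subseteq (S\setminus C)\cup\{x\}$, we have
\[
|B'|\ge |B|-2|Y|>2t.
\]
The triple $(H,A',B')$ clearly satisfies (i). It satisfies (ii) because each vertex of $Y'$ is adjacent in $H$ to $a$ and to all of $B'$. Property (iii) persists for the vertices of $A$, and it holds for those of $Y'$ by Lemma~\ref{lift}(b).

If $|A'|=t$, then Lemma~\ref{greedy}, applied to $A'$ and $B'$, gives a strong immersion of $K_t$ in $G$, a contradiction. Hence $|A'|<t$ and $Y'=Y$. But then
\[
|B'|\ge 7t-3|A|+|L|-2|Y| = 7t-3|A'|+|L\cup Y|,
\]
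so $(H,A',B')$ is good, contrary to the maximality of $|A|$. This proves (1).

\bigskip

Let $M$ be a matching as in (1), and construct $H'$ from $H$ in three steps.
\begin{itemize}
\item Split off the path $uav$ for every $uv\in M$.
\item If $x\notin S$ and $L\ne\{a\}$, choose a neighbour $a'\in L$ of $a$ and split off the path $xaa'x'$.
\item Delete $a$.
\end{itemize}
The path in the second step exists by (ii). Since $M$ covers none of $x,a,a'$ in that case, the first step has neither used an edge of this path nor joined its ends. Thus $H'$ is simple, and it is an $A$-reduction of $G$. Every edge from $a$ to a vertex outside $A$ lies on a path that was split off, except for $ax$ when $x\notin S$ and $L=\{a\}$. This gives the following.

\bigskip

\noindent{(2)} Each vertex outside $A$ has the same degree in $H'$ as in $H$, except that $x$ may lose one edge when $L=\{a\}$.

\bigskip

Suppose that $L\neq\{a\}$, and consider the triple $(H',A,B\setminus\{x'\})$. Property (i) follows from (2). Property (ii) holds because $H'[L\setminus\{a\}]=H[L]-a$ is connected, and $a'x'$ is the only edge between $L\setminus\{a\}$ and $B$ that may have been removed. Property (iii) is inherited, and (iv) holds because $|B|$ and $|L|$ have both dropped by one. So this triple is good, contrary to the minimality of $|L|$.

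Therefore $L=\{a\}$, and $H'$ has vertex set $V(G)\setminus A$. By (2), it satisfies the hypothesis of the lemma with $x$ in the role of $r$. It has fewer vertices than $G$, so it has a strong immersion of $K_t$. By Lemma~\ref{lift}(a), so does $G$, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{key}, taking any vertex as $r$.
\end{proof}

\end{document}
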